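\documentclass[runningheads]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}
\title*{An Analytic Lower Bound for the Neutralino Signal from the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We derived an analytic lower bound for the muon flux from neutralino annihilation in the Sun, a quantity so far read off from scans of the MSSM. It follows from two tree-level inequalities which are exact in the mixing and hold for arbitrary $CP$ phases. The first,
$|N_{13}|^2-|N_{14}|^2\ge f\,|\cos2\beta|\,(m_2-m_\chi)/(m_2+m_\chi)$,
bounds the $Z$ coupling by the higgsino fraction $f$ and the two lightest neutralino masses, with the best possible constant. The second bounds the annihilation into $W$ pairs for any Higgs sector. For $f\ge0.9$, $\tan\beta\ge5$, heavy squarks and a mass splitting of at least 2\%, the flux exceeds $6\times10^{-7}$ ($1.4\times10^{-7}$) m$^{-2}$\,yr$^{-1}$ at $m_\chi=250$ (1000) GeV, even if the muon yield is as low as that of $b\bar b$. For bino-like neutralinos we obtained leading-order lower bounds for the charged Higgs channel and its $\tau$ neutrino flux.
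\end{abstract}

\section{Introduction}

Dark matter particles which scatter in the Sun can become bound to it, sink to the core and annihilate there. Neutrinos from the annihilation products escape and produce muons near a terrestrial detector. For a thermalized population the muon flux is \cite{GS,JKG}
\begin{equation}
\phi_\mu=\Gamma_A\bar Y,\qquad
\Gamma_A=\frac C2\tanh^2X,\qquad
X^2=\frac{C\,\sigma v\,t_\odot^2}{V}.
\label{flux}
\end{equation}
Here $C$ is the capture rate, $\sigma v$ the total annihilation cross section at rest, $t_\odot$ the age of the Sun and $V$ the effective volume of the population. The mean yield $\bar Y=\sum_FB_FY_F$ is the average over final states $F$, with branching ratios $B_F$, of the muon flux $Y_F$ per unit annihilation rate.

For the lightest neutralino $\chi$ of the Minimal Supersymmetric Standard Model (MSSM) one would like to know how small (\ref{flux}) can be. Bednyakov, Klapdor-Kleingrothaus and Tu \cite{BKT} found in a scan that, with the Higgs final states included, the flux stays above $10^{-8}$--$10^{-7}$ m$^{-2}$\,yr$^{-1}$ for $m_\chi\gtrsim200$ GeV. A scan cannot exclude narrow cancellations, and its minimum depends on the ranges chosen. Later scans contain many models which are out of equilibrium and give weak signals \cite{scans}. Large signals from inelastic capture have recently been obtained for higgsinos \cite{inel}, but only for mass splittings below about 0.6 MeV.

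Capture on hydrogen is governed by the $Z\chi\chi$ coupling. Its maximal size was studied in \cite{CPP}, and its zeros for real parameters in \cite{CHPR,HKSW}. The closest result to ours is due to Martin \cite{Martin}. For a higgsino-like $\chi$, real parameters and to leading order in $m_Z$, he proved that gaugino masses of opposite sign cannot cancel this coupling completely.

In this work we bound the $Z$ coupling and the annihilation cross section from below for any composition and any phases, without expanding in $m_Z$, and combine them into a bound on (\ref{flux}). To our knowledge these exact inequalities and the resulting flux bound are new. The free parameters are the complex masses $M_1$, $M_2$, $\mu$, together with $\tan\beta>1$ and the Higgs and sfermion masses. We assume that $\chi$ is the lightest superpartner and that $m_\chi>m_Z$. Masses and cross sections are taken at tree level, and the size of the loop corrections is estimated in Sect.~3.

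\section{$Z$ Boson Contribution to Neutralino Capture}

We write $s=\sin\beta$, $c=\cos\beta$, $k=s^2-c^2=|\cos2\beta|$ and $m=m_\chi$. In the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$ the neutralino mass matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}
M_1&0&-s_Wc\,m_Z&s_Ws\,m_Z\\
0&M_2&c_Wc\,m_Z&-c_Ws\,m_Z\\
-s_Wc\,m_Z&c_Wc\,m_Z&0&-\mu\\
s_Ws\,m_Z&-c_Ws\,m_Z&-\mu&0
\end{pmatrix}.
\end{equation}
The eigenvalues of $\mathcal M^\dagger\mathcal M$ are $m^2\le m_2^2\le m_3^2\le m_4^2$. The lightest state is a unit vector $x=(b,w,d,u)$, with $x_i=N_{1i}^*$, which obeys $\mathcal Mx=mx^*$. In terms of $z=c_Ww-s_Wb$ and $h=cd-su$ this reads
\begin{align}
M_1b-s_Wm_Zh&=mb^*, & M_2w+c_Wm_Zh&=mw^*,\label{rowG}\\
c\,m_Zz-\mu u&=md^*, & -s\,m_Zz-\mu d&=mu^*.\label{rowH}
\end{align}
The higgsino fraction and the $Z$ coupling are
\begin{equation}
f=|d|^2+|u|^2,\qquad g_Z=|d|^2-|u|^2 .
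\end{equation}
We shall show that for all values of the parameters
\begin{equation}
g_Z\ \ge\ f\,|\cos2\beta|\,
\max\left\{\frac{m_2-m}{m_2+m},\ \frac{|\mu|-m}{|\mu|+m},\
\frac{1-\sin2\beta}{2}\,\zeta\right\},
\label{main}
\end{equation}
where
\begin{equation}
\zeta=m_Z^2\left(\frac{s_W^2}{D_1}+\frac{c_W^2}{D_2}\right),\qquad
D_i=|M_i|^2+m_Z^2-m^2 .
\end{equation}

First we need a gap between $m$ and $|\mu|$. As in the neutralino mass bounds of \cite{Hess}, we use that $\|\mathcal Mv\|\ge m\|v\|$ for every vector $v$. Put $n=(-s_W,c_W)$. Taking for $v$ the pure bino or wino gives $m^2\le|M_i|^2+m_Z^2n_i^2$, so that $D_i>0$. Now take $v=(q_1,q_2,\lambda s,\lambda c)$ with real $q_i$ and $\mu\lambda=-|\mu|$. Then
\begin{equation}
\|\mathcal Mv\|^2=\sum_i|M_i|^2q_i^2+m_Z^2(n\cdot q)^2+|\mu|^2
-2k\,m_Z|\mu|\,n\cdot q .
\end{equation}
Since $(n\cdot q)^2\le q_1^2+q_2^2$, it follows that
$|\mu|^2-m^2\ge2k\,m_Z|\mu|\,n\cdot q-\sum_iD_iq_i^2$.
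The choice $q_i=k\,m_Z|\mu|\,n_i/D_i$ gives
\begin{equation}
1-\frac{m^2}{|\mu|^2}\ \ge\ k^2\zeta\ >\ 0 .
\label{gap}
\end{equation}

Next we introduce the two overlaps
\begin{equation}
P=|sd+cu|^2,\qquad Q=|cd+su|^2 .
\end{equation}
Eliminating $z$ from (\ref{rowH}) gives $-\mu(cd+su)=m(sd+cu)^*$. From this relation and from the definitions,
\begin{equation}
|\mu|^2Q=m^2P,\qquad P-Q=k\,g_Z,\qquad P+Q\ge f(1-\sin2\beta).
\label{PQ}
\end{equation}
For $f=0$ there is nothing to prove. For $f>0$, (\ref{gap}) and (\ref{PQ}) imply $P>Q>0$. Hence $P\ge f(1-\sin2\beta)/2$, and $k\,g_Z=P(1-m^2/|\mu|^2)\ge Pk^2\zeta$ yields the third entry of (\ref{main}).

The other two entries need a geometric inequality. The unit vectors $(s,c)$ and $(c,s)$ have determinant $k$. Expand them in an orthonormal basis of $\mathbb C^2$ whose first element is $(d,u)/\sqrt f$. The squared moduli of their components are $(P/f,\,1-P/f)$ and $(Q/f,\,1-Q/f)$. The modulus of the determinant does not depend on the basis, and $f\le1$, so
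\begin{align}
k\sqrt f&\le\sqrt{P(1-Q/f)}+\sqrt{Q(1-P/f)}\nonumber\\
&\le S\equiv\sqrt{P(1-Q)}+\sqrt{Q(1-P)}\ \le\ \sqrt P+\sqrt Q .
\label{geom}
\end{align}
The second entry follows at once:
\begin{equation}
\frac{|\mu|-m}{|\mu|+m}=\frac{P-Q}{(\sqrt P+\sqrt Q)^2}\le\frac{g_Z}{kf}.
\end{equation}

For the first entry consider $T=(0,0,s,c)$, the higgsino combination without a mass term connecting it to the gauginos. It satisfies $\|\mathcal MT\|=|\mu|$ and $|x^\dagger T|^2=P$. Here $P<1$, since otherwise $|\mu|=m$. Expanding $T$ in eigenvectors of $\mathcal M^\dagger\mathcal M$ we find
\begin{equation}
|\mu|^2\ge m^2P+m_2^2(1-P).
\end{equation}
With $|\mu|^2=m^2P/Q$ this becomes $m_2^2/m^2\le P(1-Q)/[Q(1-P)]$. Therefore
\begin{equation}
\frac{m_2-m}{m_2+m}\le\frac{\sqrt{P(1-Q)}-\sqrt{Q(1-P)}}{S}
=\frac{P-Q}{S^2}\le\frac{g_Z}{kf},
\end{equation}
which completes the proof of (\ref{main}).

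The coefficient of the first entry cannot be raised for any $\tan\beta$. For real $\mu$ and $M_1=M_2=M\to\infty$ one has $f\to1$, and the light states are described by a real $2\times2$ matrix with diagonal entries $-c^2m_Z^2/M$ and $-s^2m_Z^2/M$. Its eigenvalues have opposite signs. Its trace then gives $m_2-m=m_Z^2/M$, and its mixing angle gives $g_Z=k(m_Z^2/M)/(m_2+m)$, which is equality. For a higgsino-like state with real parameters, the leading-order forms of the first and third entries can be deduced from Eqs.~(2.4), (2.12) and (2.13) of \cite{Martin}. This is an independent check.

The third entry stays positive when $m_2-m$ is tuned to zero by a bino--wino cancellation, as is nearly the case in the models of \cite{tuned}. In fact we can list all zeros of $g_Z$. Solving (\ref{rowH}) gives
\begin{equation}
d=-m_Z\frac{\mu^*sz+mcz^*}{|\mu|^2-m^2},\quad
u=m_Z\frac{\mu^*cz+msz^*}{|\mu|^2-m^2},\quad
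g_Z=\frac{k\,m_Z^2|z|^2}{|\mu|^2-m^2}.
\label{ident}
\end{equation}
Thus $g_Z=0$ requires $z=d=u=0$, and then (\ref{rowG}) requires $M_1=M_2$. This is the pure photino of \cite{CHPR,HKSW}. Complex phases produce no further zero at $\tan\beta>1$.

Squark exchange interferes with $Z$ exchange and must be bounded as well. Neglecting light quark masses and squark mixing, the coefficient of $\bar\chi\gamma^\mu\gamma_5\chi\,\bar q\gamma_\mu\gamma_5q$ is (see e.g.\ \cite{JKG,EFO})
\begin{equation}
d_q=-\frac{g^2T_{3q}\,g_Z}{8m_W^2}
+\frac{g^2}{4}\left[\frac{|T_{3q}w+(e_q-T_{3q})t_Wb|^2}{m_{\tilde q_L}^2-m^2}
+\frac{e_q^2t_W^2|b|^2}{m_{\tilde q_R}^2-m^2}\right],
\label{dq}
\end{equation}
with $t_W^2=s_W^2/c_W^2\simeq0.30$. The spin-dependent cross section on a proton is $\sigma_p=(12/\pi)\,m_r^2\,(\sum_qd_q\Delta q)^2$, where $m_r$ is the reduced mass. We take $\Delta u=0.84$, $\Delta d=-0.43$ and $\Delta s=-0.09$.

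The $Z$ term contributes $-0.085\,g^2g_Z/m_W^2$ to $\sum_qd_q\Delta q$. Since $g_Z\ge0$, the $d$ and $s$ squarks add to it, and only the $u$ squarks can cancel it. Let $m_{\tilde u}$ be the lighter of their masses. By the Schwarz inequality their contribution is at most
\begin{equation}
\frac{g^2\Delta u}{4}\left(\frac14+\frac{17}{36}t_W^2\right)
\frac{1-f}{m_{\tilde u}^2-m^2}\le0.085\,g^2\frac{1-f}{m_{\tilde u}^2-m^2}.
\end{equation}
For $m\ge200$ GeV we thus obtain
\begin{equation}
\sigma_p\ge\sigma_0\equiv4.0\times10^{-38}\,{\rm cm}^2\;\hat g^2,\qquad
\hat g=\max\left\{0,\ g_0-\frac{(1-f)\,m_W^2}{m_{\tilde u}^2-m^2}\right\},
\label{sigma0}
\end{equation}
where $g_0$ is the right-hand side of (\ref{main}), or the exact value (\ref{ident}).

Spin-independent scattering does not interfere with this process in an unpolarized target, and other nuclei only add to the capture. Hence $C\ge K\sigma_0$, where $K(m)$ is the capture rate on hydrogen per unit cross section. In particular the bound is unaffected by the blind spots of Higgs boson exchange.

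\section{Lower Bound for the Muon Flux from the Sun}

Out of equilibrium the flux is proportional to $\sigma v$, so a bound on the capture rate is not enough. We now show that for any Higgs sector
\begin{equation}
\sigma v(\chi\chi\to W^+W^-)\ \ge\ a_W\equiv
\frac{g^4\,\mathcal F^2\,m^2}{32\pi D^2}\left(1-\frac{m_W^2}{m^2}\right)^{3/2},
\label{aW}
\end{equation}
where
\begin{equation}
\mathcal F=f+4|w|^2,\qquad
D=2m^2-m_W^2+\frac{m_Z}{\mathcal F}\left(m_Z+2m\sqrt{f(1-f)}\right).
\end{equation}
The chargino masses and mixings do not appear.

Two neutralinos at rest annihilate from the $^1S_0$ state. The part of the amplitude proportional to $\epsilon_{\mu\nu\rho\sigma}\varepsilon_+^{*\mu}\varepsilon_-^{*\nu}k_+^\rho k_-^\sigma$ comes from chargino exchange alone. With $CP$ violation there are further terms, among them $s$-channel Higgs exchange. They contain no $\epsilon$ tensor and populate orthogonal helicity combinations, so they can only increase the rate. The standard result for the $\epsilon$ part \cite{DN,JKG} gives
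\begin{equation}
\sigma v(W^+W^-)\ge\frac{g^4m^2}{8\pi}\left(1-\frac{m_W^2}{m^2}\right)^{3/2}
\Bigg[\sum_{j=1}^2\frac{p_j}{m^2+m_{\chi_j^\pm}^2-m_W^2}\Bigg]^2,
\label{WW}
\end{equation}
with $p_j=|O^L_{1j}|^2+|O^R_{1j}|^2$.

In the conventions of \cite{HK} the couplings are $O^{L*}_{1j}=(\mathcal Va)_j$ and $O^R_{1j}=(\mathcal Ua')_j$. Here $a=(w,-u/\sqrt2)$ and $a'=(w,d/\sqrt2)$, and the unitary matrices $\mathcal U,\mathcal V$ make $\mathcal U^*\mathcal M_C\mathcal V^\dagger$ diagonal, where
\begin{equation}
\mathcal M_C=\begin{pmatrix}M_2&\sqrt2\,s\,m_W\\ \sqrt2\,c\,m_W&\mu\end{pmatrix}.
\end{equation}
Unitarity gives two sum rules,
\begin{equation}
\sum_jp_j=\frac{\mathcal F}2,\qquad
\sum_jp_jm_{\chi_j^\pm}^2=\|\mathcal M_Ca\|^2+\|\mathcal M_C^Ta'\|^2 .
\end{equation}
We eliminate $M_2$ and $\mu$ from the second one by means of (\ref{rowG}) and (\ref{rowH}). With $z'=c_Ww+s_Wb$,
\begin{align}
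\mathcal M_Ca&=\left(mw^*-c\,m_Wd,\ \ (md^*+c\,m_Zz')/\sqrt2\right),\nonumber\\
\mathcal M_C^Ta'&=\left(mw^*+s\,m_Wu,\ \ (-mu^*+s\,m_Zz')/\sqrt2\right),
\end{align}
and consequently
\begin{align}
\sum_jp_jm_{\chi_j^\pm}^2={}&\frac{\mathcal F}2m^2-m\,m_Z\,{\rm Re}(hz)\nonumber\\
&+m_W^2\left(c^2|d|^2+s^2|u|^2\right)+\frac{m_Z^2}2|z'|^2 .
\label{moment}
\end{align}
Now $|h|^2\le f$, while $|z|^2$ and $|z'|^2$ are at most $1-f$. Since $g_Z\ge0$, we also have $c^2|d|^2+s^2|u|^2=(f-kg_Z)/2\le f/2$. The second line of (\ref{moment}) is therefore at most $m_Z^2/2$, and the mean of the denominators in (\ref{WW}), weighted with $p_j$, is at most $D$. By the convexity of $1/y$ the sum in (\ref{WW}) is at least $\mathcal F/(2D)$. This proves (\ref{aW}). For a pure higgsino or wino the bound is attained up to terms of relative order $m_Z^2/m^2$.

We can now bound the flux. From $\sinh X\ge X$ we have $\coth^2X\le1+1/X^2$, so (\ref{flux}) gives
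\begin{equation}
\frac{C}{2\phi_\mu}\le\frac1{\bar Y}+\frac{V}{C\,t_\odot^2\,\bar Y\sigma v}.
\end{equation}
The product $\bar Y\sigma v=\sum_FY_F(\sigma v)_F$ is a sum of non-negative terms and is at least $Y_Wa_W$. Together with $C\ge K\sigma_0$ this yields our main result,
\begin{equation}
\phi_\mu\ \ge\ \frac{K\sigma_0}{2}
\left[\frac1{\bar Y}+\frac{V}{K\sigma_0\,a_W\,t_\odot^2\,Y_W}\right]^{-1}.
\label{floor}
\end{equation}
Equilibrium between capture and annihilation is not assumed. All other final states, including Higgs bosons and resonances, enter only through $\bar Y$, and for small $\hat g$ even this dependence drops out.

For the numerical evaluation we use Table I of \cite{IC}. It lists corresponding values of $\Gamma_A$, of the muon flux above 1 GeV and of $\sigma_p$, for equilibrium and a Maxwellian halo with density 0.3 GeV\,cm$^{-3}$ and rms velocity 270 km\,s$^{-1}$. Their ratios give $K=2\Gamma_A/\sigma_p$ and the yields $Y_W$ and $Y_b$ of the $W^+W^-$ and $b\bar b$ channels, shown in Table~\ref{tab1}. We take $t_\odot^2=2.0\times10^{34}$ s$^2$ and
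\begin{equation}
V=\left(\frac{3k_BT_c}{G_N\rho_cm}\right)^{3/2}
=2.2\times10^{26}\,{\rm cm}^3\left(\frac{1\,{\rm TeV}}m\right)^{3/2},
\end{equation}
for $T_c=1.57\times10^7$ K and $\rho_c=150$ g\,cm$^{-3}$.

\begin{table}
\caption{Inputs to (\ref{floor}). The yields are in $10^{-25}$ m$^{-2}$\,yr$^{-1}$ for one annihilation per second. The last column is a lower bound on (\ref{aW}) for $f\ge0.9$.}
\label{tab1}
\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline
$m_\chi$ [GeV]&$K$ [cm$^{-2}$\,s$^{-1}$]&$Y_W$&$Y_b$&$a_W$ [cm$^3$\,s$^{-1}$]\\
\hline
250&$4.25\times10^{61}$&1.45&0.114&$4.4\times10^{-26}$\\
500&$1.09\times10^{61}$&2.60&0.247&$1.4\times10^{-26}$\\
1000&$2.73\times10^{60}$&3.01&0.430&$3.9\times10^{-27}$\\
\hline
\end{tabular}
\end{center}
\end{table}

In Table~\ref{tab2} we evaluate (\ref{floor}) under two assumptions on the mean yield. The weaker one, $\bar Y\ge Y_b$, allows for a Higgs resonance which sends nearly all annihilations into $b\bar b$. It also holds, whatever the other channels are, if $B_{WW}\ge0.15$. The stronger one, $\bar Y\ge Y_W/2$, holds if $B_{WW}\ge1/2$, as for a pure higgsino. If neutralinos make up a fraction $\xi<1$ of the above density, the entries remain lower bounds after multiplication by $\xi^2$.

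\begin{table}
\caption{Lower bound for the muon flux from the Sun in $10^{-8}$ m$^{-2}$\,yr$^{-1}$, for $f\ge0.9$ and $\bar Y\ge Y_b$. The values for $\bar Y\ge Y_W/2$ are in parentheses.}
\label{tab2}
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$m_\chi$ [GeV]&$\hat g\ge0.002$&$\hat g\ge0.004$&$\hat g\ge0.008$\\
\hline
250&3.7 (21)&15 (95)&61 (390)\\
500&1.9 (6.9)&8.3 (39)&34 (170)\\
1000&0.48 (0.77)&3.0 (7.2)&14 (43)\\
\hline
\end{tabular}
\end{center}
\end{table}

The columns translate into simple conditions on the spectrum. Let $f\ge0.9$, $\tan\beta\ge5$ and $m_{\tilde u}\ge3$ TeV. Then $fk\ge0.83$, and the squark term in (\ref{sigma0}) is below $8.1\times10^{-5}$. By the first entry of (\ref{main}), the three columns apply whenever
\begin{equation}
(m_2-m)/m\ \ge\ 0.6\%,\quad1\%,\quad2\%,
\end{equation}
respectively. By the third entry, the first column also applies for any splitting if $|M_1|,|M_2|\le1$ TeV, because then $\zeta\ge8.3\times10^{-3}$ and $\sin2\beta\le5/13$. At 250 and 500 GeV this column is of the size found in \cite{BKT}. The last column lies above that whole range, by up to a factor 39 relative to its upper end. We have imposed no experimental constraints. These, in particular the direct searches which limit $g_Z$ from above, remove models but cannot invalidate the bound.

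Some condition on the spectrum is unavoidable, as the following estimate shows. Take a higgsino of about 1 TeV, which has nearly the observed thermal abundance, with heavy scalars and $M_1=M_2=100$ TeV. The splitting of about 80 MeV forbids inelastic capture. Elastic scattering is at the level of the loop contributions \cite{Hisano,HS}, with $\sigma_p\lesssim10^{-45}$ cm$^2$ and a spin-independent cross section $\lesssim10^{-48}$ cm$^2$. The conversions of \cite{IC} give $C\lesssim7\times10^{15}$ s$^{-1}$. With $\sigma v\lesssim2\times10^{-26}$ cm$^3$\,s$^{-1}$, $\bar Y\lesssim2Y_W$ and $\tanh X\le X$ we find $\phi_\mu\lesssim3\times10^{-11}$ m$^{-2}$\,yr$^{-1}$. The value of \cite{BKT} therefore does not extend to all neutralinos above 200 GeV.

The same loops limit the use of a tree-level bound. For a higgsino the box diagrams \cite{Hisano} add to (\ref{dq}) a nearly flavour-independent term of order $\alpha_2^2/(8m_Wm)$, where $\alpha_2=g^2/4\pi$. We estimate that this shifts $\hat g$ by about $10^{-4}\,(1\,{\rm TeV}/m)$. The shift is 20\% in the upper left entry of Table~\ref{tab2} and at most 5\% in the last column. The first entry of (\ref{main}) should thus be used only for splittings well above 0.2 GeV.

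\section{Charged Higgs Bosons and Tau Neutrinos}

For a bino-like neutralino (\ref{floor}) is valid but weak, since $a_W$ is suppressed by the small higgsino and wino fractions. In this case the Higgs final states emphasized in \cite{BKT} take over, because they need no mixing (their amplitudes for real parameters are given in \cite{DN,JKG}). We show that no choice of phase can switch them off. In this section we work to leading order in $m_Z$. We assume that $|\mu|-m$, $|M_2|-m$, the charged Higgs mass $m_{\rm Ch}$ and $2m-m_{\rm Ch}$ are all large compared with $m_Z$.

The longitudinal $W$ can then be replaced by the Goldstone boson $G$, and $\chi\chi\to G^+H^-$ proceeds by exchange of the charged higgsino $\Psi$. After $M_1$ and $\mu$ are made positive, the interaction is $-\sum_{S=G,H}S^-\bar\chi(L_SP_L+R_SP_R)\Psi+{\rm h.c.}$, with
\begin{equation}
(L_G,L_H)=\frac{g'e^{-i\varphi/2}}{\sqrt2}(s,c),\qquad
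(R_G,R_H)=\frac{g'e^{i\varphi/2}}{\sqrt2}(c,-s),
\end{equation}
and $\varphi=\arg(\mu M_1)$. The two diagrams are equal at rest, so the amplitude is
\begin{equation}
\mathcal A=2\,\bar v\,(L_GP_L+R_GP_R)\,
\frac{\gamma\cdot q+|\mu|}{q^2-|\mu|^2}\,(L_H^*P_R+R_H^*P_L)\,u ,
\end{equation}
where $u$ and $v$ now denote spinors, $q=(k_G-k_H)/2$ and $q^2=m_{\rm Ch}^2/2-m^2$.

In the spin singlet only the terms with $\gamma_5$ survive. One has $|\bar v\gamma_5u|^2=8m^2$ and $\bar v\gamma^\mu\gamma_5u=-(k_G+k_H)^\mu\,\bar v\gamma_5u/(2m)$. Hence $\bar v\,\gamma\cdot q\,\gamma_5u=\rho\,\bar v\gamma_5u$ with $\rho=m_{\rm Ch}^2/(4m)<m$. Averaging over spins and adding the two charge states gives
\begin{equation}
\sigma v(W^\pm H^\mp)=\frac{g'^4}{32\pi}\left(1-\frac{m_{\rm Ch}^2}{4m^2}\right)
\frac{|\mathcal N|^2}{(|\mu|^2+m^2-m_{\rm Ch}^2/2)^2},
\end{equation}
where $\mathcal N=|\mu|(c^2e^{i\varphi}+s^2e^{-i\varphi})+\rho\sin2\beta$. Completing the square,
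\begin{equation}
|\mathcal N|^2=(|\mu|^2-\rho^2)\cos^22\beta+(\rho+|\mu|\sin2\beta\cos\varphi)^2 .
\end{equation}
Therefore, for every phase,
\begin{equation}
\sigma v(W^\pm H^\mp)\ \ge\ a_H\equiv\frac{g'^4\cos^22\beta}{32\pi}
\left(1-\frac{m_{\rm Ch}^2}{4m^2}\right)\frac{|\mu|^2-m^2}{(|\mu|^2+m^2)^2}.
\label{aH}
\end{equation}
This falls only as $|\mu|^{-2}$, whereas the right-hand side of (\ref{WW}) falls as $|\mu|^{-8}$ for a bino with a decoupled wino.

By $SU(2)$ symmetry the neutral members of the two doublets contribute as much again, so $\sigma v\ge2a_H$. Put $x_H^2=K\sigma_0a_Ht_\odot^2/V$. The argument which led to (\ref{floor}) now gives
\begin{equation}
\phi_\mu\ge\frac{K\sigma_0\,\bar Y\,x_H^2}{1+2x_H^2},\qquad
\phi_{\nu_\tau}\ge\frac{K\sigma_0\,B_\tau}{8\pi R^2}
\left[\frac1{B_{WH}}+\frac1{x_H^2}\right]^{-1}.
\label{tau}
\end{equation}
Here $R$ is the distance to the Sun and $B_\tau$ is the branching ratio for $H^+\to\tau^+\nu_\tau$. The flux $\phi_{\nu_\tau}$ counts the primary neutrinos and antineutrinos from this decay, before oscillation and absorption.

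As an example take $m=500$ GeV, $|\mu|=1$ TeV, $m_{\rm Ch}=700$ GeV, $\tan\beta\ge5$ and $m_{\tilde u}\ge5$ TeV. Equations (\ref{ident}) and (\ref{sigma0}) with $|z|=s_W$ give $\hat g\ge0.002$. Equation (\ref{aH}) gives $a_H\ge3.9\times10^{-28}$ cm$^3$\,s$^{-1}$, so that $x_H^2\gtrsim0.022$. For $\bar Y\ge Y_b$ and $B_{WH}\ge0.1$ we obtain $\phi_\mu\gtrsim9\times10^{-10}$ m$^{-2}$\,yr$^{-1}$ and $\phi_{\nu_\tau}\gtrsim1.7\,B_\tau$ m$^{-2}$\,yr$^{-1}$, for any value of the phase.

\section{Conclusions}

We have replaced the lower bound on the solar muon flux found by scanning the MSSM with the explicit inequality (\ref{floor}). It holds at tree level, within the standard description (\ref{flux}) of the captured population, for every neutralino composition and arbitrary phases. It does not assume equilibrium, and it depends on the Higgs sector only through the mean yield.

The capture rate is protected by (\ref{main}). For $\tan\beta>1$ a lightest neutralino with a higgsino component always couples to the $Z$, with a strength at least proportional to its mass gap. The annihilation rate is protected by (\ref{aW}), which follows from two chargino sum rules. For a bino-like neutralino above the $W^\pm H^\mp$ threshold, (\ref{aH}) plays the same role at leading order and also bounds the $\tau$ neutrino flux from charged Higgs decay.

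For higgsino-like neutralinos with a splitting of at least 2\%, under the conditions given in Sect.~3, the bound at $m_\chi=250$, 500 and 1000 GeV is $6.1$, $3.4$ and $1.4\times10^{-7}$ m$^{-2}$\,yr$^{-1}$. It is three to six times larger if half of the annihilations produce $W$ pairs. These values exceed the bound of \cite{BKT}, but they are conditional on the spectrum and lie well below the flux limits of \cite{IC}. An unconditional bound at this level is not possible, since a nearly pure thermal higgsino gives a flux smaller by several orders of magnitude.

\end{document}
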